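\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{reminder}[1]{\par\medskip\noindent{\bf Reminder of #1.}\ \itshape}{\par\medskip}

\newcommand{\LTF}{\mathsf{LTF}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\llbracket #1\rrbracket}

\title{A Short Proof of Gate and Wire Lower Bounds\\ for Depth-Two and Depth-Three Threshold Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane and Williams (STOC 2016) broke the linear barrier for the number of gates in a threshold circuit with one hidden layer. We give a short, self-contained proof of their gate and wire lower bounds, and obtain slightly better parameters along the way.
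\begin{itemize}
\item For $\eps\gg\sqrt{\log(n)/n}$, a depth-two threshold circuit that agrees with Andreev's function on a $(1/2+\eps)$-fraction of inputs has $\Omega(\eps^3n^{3/2}/\log^3n)$ gates and $\Omega(\eps^3n^{5/2}/\log^{7/2}n)$ wires. For $\eps\gg\log(n)/\sqrt n$, the factor $\eps^3$ improves to $\eps^2$ in both bounds.
\item A majority vote of depth-two threshold circuits that computes their second hard function has $\Omega(n^{3/2}/\log^{5/2}n)$ gates and $\Omega(n^{5/2}/\log^{7/2}n)$ wires.
\end{itemize}
Both results come from one bound on the entropy of a randomly restricted gate. The proof does not use the Littlewood--Offord Lemma, an enumeration of threshold circuits, or a tail bound.
\end{abstract}

\section{Introduction}

A \emph{threshold gate} on bits $y_1,\dots,y_u$ outputs $1$ exactly when $\sum_i c_iy_i\ge\theta$, for some real weights $c_i$ and real threshold $\theta$. In an $\LTF\circ\LTF$ circuit, the \emph{bottom} gates read input variables, and the output gate reads variables and bottom gates. A $\MAJ\circ\LTF\circ\LTF$ circuit takes a majority vote of such circuits, which may share gates.

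For two decades, the best explicit lower bounds for $\LTF\circ\LTF$ were about $n$ gates and $n^{3/2}$ wires. Kane and Williams~\cite{KW16} raised these to about $n^{3/2}$ and $n^{5/2}$. They combined two random restriction lemmas, derived from the Littlewood--Offord Lemma, with a proof that random functions are hard to approximate in depth two. In this paper we show that much less is needed.

\subsection{Our Results}

Both hard functions take an input $(x,a)$, where $a$ consists of $k$ blocks of $m$ bits each. The \emph{address} $z(a)\in\zo^k$ lists the parities of the blocks. \emph{Andreev's function}~\cite{And87} on $n=2^{k+1}$ bits is
\[
A_n(x,a)=x_{z(a)},
\]
where $km=2^k$ and the $2^k$ bits of $x$ are indexed by $\zo^k$. (As in~\cite{KW16}, we ignore divisibility. The proofs only need each block to have at least $m$ bits.)

\begin{theorem}\label{thm:two}
There is a constant $K$ with the following property. Suppose an $\LTF\circ\LTF$ circuit with $s$ gates and $w$ wires agrees with $A_n$ on at least a $(1/2+\eps)$-fraction of inputs.
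\begin{itemize}
\item[(a)] If $\eps\ge K\sqrt{\log(n)/n}$, then $s=\Omega(\eps^3n^{3/2}/\log^3n)$ and $w=\Omega(\eps^3n^{5/2}/\log^{7/2}n)$.
\item[(b)] If $\eps\ge K\log(n)/\sqrt n$, then $s=\Omega(\eps^2n^{3/2}/\log^{5/2}n)$ and $w=\Omega(\eps^2n^{5/2}/\log^{7/2}n)$.
\end{itemize}
\end{theorem}

Part (a) is the main theorem of~\cite{KW16} (Theorem 1.1 there), over its whole range of $\eps$. Part (b) is an improvement that comes with the proof.

\paragraph{Depth Three.} Now let $x\in\zo^n$, $k=16\log n$ and $km=n$. Let $\Enc:\zo^n\to\zo^{2^k}$ be a code in which any two distinct codewords agree in a $1/2\pm O(n^{-7})$ fraction of positions. The small-biased sets of~\cite{AGHP92} give such a code in polynomial time. The second hard function of~\cite{KW16} is
\[
B_n(x,a)=\Enc(x)_{z(a)}.
\]

\begin{theorem}\label{thm:three}
A $\MAJ\circ\LTF\circ\LTF$ circuit computing $B_n$ has $\Omega(n^{3/2}/\log^{5/2}n)$ gates and $\Omega(n^{5/2}/\log^{7/2}n)$ wires.
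\end{theorem}

This is Theorem 1.3 of~\cite{KW16}, with the gate bound improved by a factor of $\sqrt{\log n}$. We do not revisit the circuit constructions or the PARITY results of that paper.

\subsection{Intuition}

A \emph{random restriction} $\rho$ picks one \emph{live} variable uniformly from each block, independently, and sets the other variables of $a$ to independent uniform bits. It does not touch $x$. For each $z\in\zo^k$, exactly one completion $a^\rho(z)$ of $\rho$ has address $z$, and its $j$th live variable equals $z_j$ or $1-z_j$. The \emph{table} of a gate $g$ is the function
\[
g_{\rho,x}(z)=g(x,a^\rho(z)),\qquad z\in\zo^k.
\]
The table of $A_n$ is just $x$. So if a circuit approximates $A_n$, the table of its output gate must carry much information about $x$. Our key lemma says that in a small circuit it carries little. Here $H$ denotes Shannon entropy.

\begin{lemma}[Entropy of a Restricted Gate]\label{lem:key}
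Fix a threshold circuit on $(x,a)$ with $s\le n^3$ gates and $w$ wires, where $k=\Theta(\log n)$. Let $x$ be uniform and independent of $\rho$. Let $G$ be a gate of depth at most two, whose choice may depend on $\rho$ and $x$. Then
\[
H(G_{\rho,x}\mid\rho)=O\Big(k+k\min\Big\{k,\frac wm\Big\}+\frac{k^2}{\sqrt m}\min\Big\{s,\frac wm\Big\}\Big).
\]
\end{lemma}

There are two reasons for this. First, few bottom gates depend on more than one live variable. A bottom gate that is not constant must change value along a fixed path of $k$ edges, and each edge is a uniformly random edge of one block. Second, once $\rho$ is known, \emph{changing $x$ only moves the threshold of a bottom gate}. Its possible tables are therefore nested, and the number of ones identifies the right one.

\paragraph{Comparison with Kane and Williams.} The hard functions, the restriction $\rho$, and the idea of discarding gates that depend on at most one live variable all come from~\cite{KW16}, which follows Andreev's plan. Kane and Williams fix a hard $x$ first, and show that it is hard for \emph{all} small circuits on $k$ inputs. This costs $O(k^2)$ bits per remaining gate. We fix the circuit and $\rho$ first and let $x$ vary, which costs $O(k)$ bits per remaining gate.

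That saving lets us replace their two restriction lemmas by a single union bound (Lemma~\ref{lem:survive}), which is weaker by logarithmic factors and uses only monotonicity. Entropy is bounded by \emph{expected} description length, so we also need no Chernoff bound and no Markov inequality. The latter is where their proof loses a third factor of $\eps$.

\section{Preliminaries}

Logarithms are to base two, $n$ is sufficiently large, and $\ind P$ is $1$ if $P$ holds and $0$ otherwise. For both hard functions, $k=\Theta(\log n)$ and $m=\Theta(n/\log n)$. The output gate counts as a gate, and the number of wires is the sum of all fan-ins. After unused gates are deleted we have $w\ge s-1$, so in proving either theorem we may assume $s\le n^3$.

\paragraph{Entropy.} Besides subadditivity, we use two textbook facts~\cite{CT06}. A random string from a prefix-free set has entropy at most its expected length. A bit that is $0$ with probability $1/2+\gamma$ has entropy at most $1-2\gamma^2$.

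\paragraph{Two Classical Lemmas.} The first is the usual bound on the influence of a monotone function (see~\cite{OD14}). Write $b^{i\to c}$ for the string $b$ with its $i$th bit set to $c$.

\begin{lemma}\label{lem:edge}
If $f:\zo^m\to\zo$ is monotone, and $b\in\zo^m$ and $i\in[m]$ are uniform and independent, then $\Pr[f(b^{i\to0})\ne f(b^{i\to1})]\le1/\sqrt m$.
\end{lemma}

\begin{proof}
Let $S=\sum_{j=1}^m(2b_j-1)$. By monotonicity, the probability equals
\[
\E\big[f(b^{i\to1})-f(b^{i\to0})\big]=\frac{\E[(2f(b)-1)S]}{m}\le\frac{\sqrt{\E[S^2]}}{m}=\frac1{\sqrt m}.\qedhere
\]
\end{proof}

The second is Chow's uniqueness argument~\cite{Cho61}, with a fixed offset $h$ added.

\begin{lemma}\label{lem:chow}
Fix $h,\phi_1,\dots,\phi_d:\zo^k\to\R$. Among the functions $f=\ind{h+L\ge0}$ with $L$ in the span of $\phi_1,\dots,\phi_d$, each is determined by the $d$ sums $\sum_zf(z)\phi_i(z)$.
\end{lemma}

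\begin{proof}
If $f=\ind{h+L\ge0}$ and $f'=\ind{h+L'\ge0}$ have the same sums, then
\[
\sum_z\big(f(z)-f'(z)\big)\big(L(z)-L'(z)\big)=0.
\]
Wherever $f(z)\ne f'(z)$, the two factors are nonzero and have the same sign. Hence $f=f'$.
\end{proof}

\paragraph{Earlier Work and Sources.} The $n^{3/2}$ wire bound is due to Impagliazzo, Paturi, and Saks~\cite{IPS97}, and linear gate bounds appear in~\cite{ROS94}. Chen, Santhanam, and Srinivasan~\cite{CSS18} recovered the Kane--Williams bounds up to $n^{o(1)}$ factors. They used a different restriction lemma, based on the Berry--Esseen theorem and a critical index argument. Li, Reichman, Williams, and Wu~\cite{LRWW26} carried the restrict-and-count method over to sigmoid networks; like us, they merge the simplified bottom gates into one low-degree term. For functions in $\mathsf{E}^{\mathsf{NP}}$, algorithmic methods give larger gate bounds for $\LTF\circ\LTF$~\cite{ACW16,Tam16}, most recently $n^{2.5-\delta}$ for every $\delta>0$~\cite{CTW26}.

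The individual tools we use are not new. That one part of the input only shifts a gate's threshold is the starting point of the communication complexity of threshold gates~\cite{Nis93,ROS94}. Bounding the subfunctions of a fixed circuit is Ne\v{c}iporuk's method~\cite{Nec66}, which Klauck~\cite{Kla07} relates to one-way communication. The entropy calculation in Section~\ref{sec:two} is the classical lower bound for random access codes~\cite{ANTV02}. Compression and list decoding were applied to Andreev-type functions in~\cite{KR13,CKKSZ15,CL21}. Our contribution is to combine these tools with the path argument of the next section.

\section{Random Restrictions and Short Descriptions}

Say that a bottom gate $g$ \emph{survives} if its table $g_{\rho,x}$ depends on at least two coordinates of $z$. Equivalently, the restricted gate depends on at least two live variables.

\begin{lemma}\label{lem:survive}
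For every $x$, a bottom gate $g$ of fan-in $u$ survives with probability at most $\frac{k}{\sqrt m}\min\{1,\frac um\}$ over $\rho$.
\end{lemma}

\begin{proof}
Negating variables of $a$ does not change this probability, so assume that $g$ is monotone in $a$. For $0\le j\le k$, let $y^j$ be the completion of $\rho$ in which the first $j$ live variables are $1$ and the rest are $0$. If $g$ survives, it is not constant on the completions of $\rho$, so $g(x,y^0)=0$ and $g(x,y^k)=1$. It also reads live variables in two different blocks. Hence for some $j\in[k]$, both of the following hold:
\begin{itemize}
\item[(i)] $g$ reads a live variable outside block $j$;
\item[(ii)] $g(x,y^{j-1})\ne g(x,y^j)$.
\end{itemize}
Fix $j$. Each variable of $a$ is live with probability $1/m$, so (i) has probability at most $\min\{1,u/m\}$. Now condition on the part of $\rho$ outside block $j$. This decides (i), and fixes $y^{j-1}$ and $y^j$ to the same values outside block $j$. Inside block $j$ they are $b^{i\to0}$ and $b^{i\to1}$, for uniform $b$ and $i$. By Lemma~\ref{lem:edge}, (ii) has conditional probability at most $1/\sqrt m$. A union bound over $j$ finishes the proof.
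\end{proof}

\begin{reminder}{Lemma~\ref{lem:key}}
For a gate $G$ of depth at most two, possibly depending on $\rho$ and $x$,
\[
H(G_{\rho,x}\mid\rho)=O\Big(k+k\min\Big\{k,\frac wm\Big\}+\frac{k^2}{\sqrt m}\min\Big\{s,\frac wm\Big\}\Big).
\]
\end{reminder}

\begin{proof}
Let $D$ be the number of surviving bottom gates. Let $J=J(\rho)\subseteq[k]$ be the set of blocks whose live variable is read by some gate. The circuit reads at most $w$ variables. Together with Lemma~\ref{lem:survive}, this gives
\begin{equation}\label{eq:expect}
\E|J|\le\min\Big\{k,\frac wm\Big\},\qquad \E D\le\frac{k}{\sqrt m}\min\Big\{s,\frac wm\Big\}.
\end{equation}
We describe $G_{\rho,x}$ to a decoder who knows the circuit and $\rho$, but not $x$. The description lists:
\begin{enumerate}
\item the number $D$ and the name of $G$;
\item for each surviving gate $g$, its name and the sum $\sum_zg_{\rho,x}(z)$;
\item the sum $\sum_zG_{\rho,x}(z)$, and the sums $\sum_zG_{\rho,x}(z)z_j$ for $j\in J$.
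\end{enumerate}
Each of these $2D+|J|+3$ integers fits in a fixed-width field of $O(k)$ bits. Given $\rho$, the first field determines the total length, so the descriptions are prefix-free. By~\eqref{eq:expect}, their expected length is within the claimed bound. It remains to decode.

The table of a surviving gate $g$ has the form $\ind{h_g(z)+\lambda\ge0}$. Here $h_g(z)$ is the weighted sum that $g$ takes of $a^\rho(z)$, which the decoder knows, and only the number $\lambda$ depends on $x$. By Lemma~\ref{lem:chow} with the single function $\phi_1=1$, item 2 determines this table.

The decoder therefore knows $h(z)$, the total contribution of the surviving gates to the weighted sum at $G$. Every other input of $G$ is a variable or a bottom gate that did not survive. Its table is a constant, or $z_j$ or $1-z_j$ for some $j\in J$. Thus
\[
G_{\rho,x}(z)=\Big\llbracket h(z)+\lambda_0+\sum_{j\in J}\lambda_jz_j\ge0\Big\rrbracket
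\]
for some reals $\lambda_0$ and $\lambda_j$. By Lemma~\ref{lem:chow} again, item 3 determines $G_{\rho,x}$.
\end{proof}

\section{Depth-Two Lower Bounds}\label{sec:two}

We compare Lemma~\ref{lem:key} with the entropy needed to predict the bits of $x$.

\begin{reminder}{Theorem~\ref{thm:two}}
Suppose an $\LTF\circ\LTF$ circuit with $s$ gates and $w$ wires agrees with $A_n$ on at least a $(1/2+\eps)$-fraction of inputs.
{\rm(a)} If $\eps\ge K\sqrt{\log(n)/n}$, then $s=\Omega(\eps^3n^{3/2}/\log^3n)$ and $w=\Omega(\eps^3n^{5/2}/\log^{7/2}n)$.
{\rm(b)} If $\eps\ge K\log(n)/\sqrt n$, then $s=\Omega(\eps^2n^{3/2}/\log^{5/2}n)$ and $w=\Omega(\eps^2n^{5/2}/\log^{7/2}n)$.
\end{reminder}

\begin{proof}
Let $T$ be the table of the output gate, and let $e_z=T(z)\oplus x_z$. Write $\Pr[e_z=0]=1/2+\gamma_z$. For uniform $z$, the pair $(x,a^\rho(z))$ is a uniform input, on which $A_n$ equals $x_z$. So the $n/2$ numbers $\gamma_z$ have average at least $\eps$, and hence $2\sum_z\gamma_z^2\ge\eps^2n$. Since $T$ and the bits $e_z$ determine $x$,
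\[
\frac n2=H(x\mid\rho)\le H(T\mid\rho)+\sum_zH(e_z)\le H(T\mid\rho)+\frac n2-\eps^2n.
\]
By Lemma~\ref{lem:key}, there is an absolute constant $K_0$ such that
\begin{equation}\label{eq:main}
\eps^2n\le K_0k+K_0k\min\Big\{k,\frac wm\Big\}+K_0\frac{k^2}{\sqrt m}\min\Big\{s,\frac wm\Big\}.
\end{equation}

The rest is arithmetic. Take $K=\sqrt{3K_0}$, and recall that $k<\log n$ and $m=n/(2k)$. Under the hypothesis of either part, the first term on the right of~\eqref{eq:main} is less than $\eps^2n/3$. So one of the other two terms is at least $\eps^2n/3$.

If it is the third term, then $\min\{s,w/m\}=\Omega(\eps^2n^{3/2}/k^{5/2})$. This gives both bounds in (b), and they imply those in (a).

If it is the second term, then $\eps\sqrt n\le Kk<K\log n$, so only (a) needs proof. Using $\eps\sqrt n/k=O(1)$, we get
\[
s\ge1=\Omega(\eps^3n^{3/2}/k^3),\qquad w=\Omega(\eps^2nm/k)=\Omega(\eps^2n^2/k^2)=\Omega(\eps^3n^{5/2}/k^3).\qedhere
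\]
\end{proof}

\section{Depth-Three Lower Bounds}

As in~\cite{KW16}, we remove the top gate by the discriminator argument of Hajnal et al.~\cite{HMPST93}, and then apply the Johnson bound. We write out both steps.

\begin{reminder}{Theorem~\ref{thm:three}}
A $\MAJ\circ\LTF\circ\LTF$ circuit computing $B_n$ has $\Omega(n^{3/2}/\log^{5/2}n)$ gates and $\Omega(n^{5/2}/\log^{7/2}n)$ wires.
\end{reminder}

\begin{proof}
After adding $O(n)$ gates and wires, we may assume that the top gate takes the majority of an odd number of voters, each a possibly negated gate of depth at most two. (A variable can vote through a one-wire gate, and a constant gate can break ties.) Since we may assume $s\le n^3$, there are at most $n^3$ voters.

View tables and codewords as $\pm1$ vectors, with inner product $\langle u,v\rangle=2^{-k}\sum_zu_zv_z$. Fix $\rho$ and $x$. At every $z$, more voters agree with $\Enc(x)_z$ than disagree. Averaging over $z$ and over the voters, some voting gate $G$ satisfies
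\begin{equation}\label{eq:corr}
|\langle G_{\rho,x},\Enc(x)\rangle|\ge\delta:=n^{-3}.
\end{equation}
Let $G=G(\rho,x)$ be the first such gate.

Few codewords correlate this well with any one table $T$. Suppose the codewords of $\ell\ge1$ distinct strings do, and let $v$ be their sum, each signed to correlate positively with $T$. Distinct codewords have inner product $O(n^{-7})\le\delta^2/2$ in absolute value, so
\[
(\ell\delta)^2\le\langle T,v\rangle^2\le\langle v,v\rangle\le\ell+\ell^2\delta^2/2.
\]
Hence $\ell\le2n^6$. By~\eqref{eq:corr}, the table $G_{\rho,x}$ thus leaves at most $2n^6$ possibilities for $x$. For uniform $x$, Lemma~\ref{lem:key} now gives
\[
n=H(x\mid\rho)\le H(G_{\rho,x}\mid\rho)+\log(2n^6)=O\Big(k^2+\frac{k^2}{\sqrt m}\min\Big\{s,\frac wm\Big\}\Big).
\]
Therefore $\min\{s,w/m\}=\Omega(n^{3/2}/\log^{5/2}n)$, which gives both bounds.
\end{proof}

\section{Conclusion}

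The proof suggests two questions.
\begin{enumerate}
\item Do the bounds of Theorem~\ref{thm:two}(b) hold for all $\eps\gg\sqrt{\log(n)/n}$? The only obstacle in our argument is the cost of the sums $\sum_zG_{\rho,x}(z)z_j$.
\item Lemma~\ref{lem:key} charges each surviving gate separately, although all their thresholds are functions of the same string $x$. Can a cheaper joint description give an exponent above $3/2$ for a function in $\mathsf P$?
\end{enumerate}

\end{document}
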